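\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\risk}{\mathsf{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Evaluating Conjugate Priors]{Evaluating Conjugate Priors: Karlin's
Conjecture and Stein's Paradox in Exponential Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider whether recurrence, the usual sufficient condition for
admissibility of a formal Bayes estimator, is also necessary when the model
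is an exponential family and the prior is conjugate. In one dimension this is
a conjecture made by Karlin in 1958. We show that the conjecture is false,
even for a log-concave, real-analytic family arbitrarily close to one in
which the same estimator is inadmissible. Hence no criterion that is stable
under bounded perturbations, such as recurrence of Eaton's chain or of its
generalizations, can characterize admissibility. We then show that for
log-concave families and a fixed prior center, the conjecture is true for all
but at most two prior sample sizes. For the flat prior we obtain an exact
result in every dimension. If the family is infinitely divisible, or has
independent coordinates with unimodal densities, then the sample mean is
admissible if and only if Brownian motion on the natural parameter space is
recurrent. In particular, Stein's paradox holds in all of these families.
\end{abstract}

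\maketitle

\section{Introduction}\label{sec:intro}

Suppose an estimator has been derived from a prior chosen for convenience,
and we want to know whether it is admissible. The standard approach is to
attach a Markov process to the prior and prove that it is recurrent. Brown
\cite{Brown} did this for a normal mean with a diffusion, and Johnstone
\cite{Johnstone} for a Poisson mean with a birth and death process. Eaton
\cite{Eaton92,Eaton01} found Markov chains that work in any model, and Shea
and Jones \cite{SJ} unified and extended Eaton's chains. The theorems of
Brown and Johnstone come with converses, but the general theorems do not.
They certify a recurrent prior and say nothing about a transient one. Our
subject is the missing converse, in the setting where the question first
arose.

Let $\mu$ be a $\sigma$-finite measure on $\R^p$ that is not concentrated on
a hyperplane. Set $L(\omega)=\int e^{\omega\cdot x}\mu(dx)$, and assume that
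the interior $\Omega$ of $\{L<\infty\}$ is nonempty. We observe $X$ with
distribution
\[
P_\omega(dx)=e^{\omega\cdot x}\mu(dx)/L(\omega),\qquad \omega\in\Omega,
\]
and estimate the mean $\theta(\omega)=\E_\omega X$. The risk of an estimator
$\delta$ is $\risk(\delta;\omega)=\E_\omega\|\delta(X)-\theta(\omega)\|^2$.
The estimator is \textit{admissible} if no other has risk that is nowhere
larger and somewhere smaller on $\Omega$. For $\lambda\ge0$ and
$\gamma\in\R^p$, the conjugate prior density and the associated linear
estimator are
\begin{equation}\label{eq:conj}
\nu(\omega)=e^{\lambda\gamma\cdot\omega}L(\omega)^{-\lambda},
\qquad
\delta_{\lambda,\gamma}(x)=\frac{x+\lambda\gamma}{1+\lambda}.
\end{equation}
If $\{L<\infty\}$ is open, then $\delta_{\lambda,\gamma}(x)$ is the posterior
mean of $\theta$ whenever it is interior to the convex hull of the support of
$\mu$ \cite{DY}. The choice $\lambda=0$ gives the flat prior and the unbiased
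estimator $X$.

Let $p=1$ and $\Omega=(\underline\omega,\overline\omega)$. Karlin
\cite{Karlin} proved that $\delta_{\lambda,\gamma}$ is admissible if
\begin{equation}\label{eq:K}
\int_{\underline\omega}^{\omega_0}\frac{d\omega}{\nu(\omega)}=\infty
\quad\text{and}\quad
\int_{\omega_0}^{\overline\omega}\frac{d\omega}{\nu(\omega)}=\infty
\qquad(\omega_0\in\Omega).
\end{equation}
He took $\gamma=0$; see \cite{GM} for the history of the general case.
Condition \eqref{eq:K} says exactly that a diffusion with invariant density
$\nu$ is recurrent. Karlin conjectured that it is also necessary. Partial
converses were given by Morton and Raghavachari \cite{MR} and Joshi
\cite{Joshi}, and Lehmann and Casella \cite[Section~5.2]{LC} record the
conjecture as unsettled.

\begin{example}\label{ex:gamma}
Let $\mu(dx)=x^2dx$ on $(0,\infty)$, so that $X$ is a gamma variable with
shape $3$, and let $\gamma=0$. Then $1/\nu$ is proportional to
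$|\omega|^{-3\lambda}$ on $(-\infty,0)$, and \eqref{eq:K} holds only for
$\lambda=1/3$. This agrees with the conjecture, since $3X/4$ dominates every
other multiple of $X$.
\end{example}

Our first result is that the conjecture is false. In one counterexample it
fails for a whole interval of values of $\lambda$, including $\lambda=0$
(Theorem~\ref{thm:gaps}). A second is a log-concave, real-analytic
modification of Example~\ref{ex:gamma} (Theorem~\ref{thm:smooth}). There an
arbitrarily small relative change in the density turns $3X/4$ from
inadmissible to admissible, by creating complex zeros of $L$. Recurrence
cannot detect such a change, so the chains of \cite{Eaton01,SJ} do not give a
necessary condition either.

Our second result shows that this is essentially the only way in which the
conjecture can fail for a log-concave family. For each $\gamma$, condition
\eqref{eq:K} is necessary and sufficient for all but at most two values of
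$\lambda$ (Theorem~\ref{thm:logconcave}).

Our third result concerns the flat prior in any dimension. The diffusion is
now Brownian motion on $\Omega$, and the analogue of the conjecture is that
\begin{equation}\label{eq:dichotomy}
X\text{ is admissible}\quad\Longleftrightarrow\quad
p\le2\ \text{ and }\ \Omega=\R^p .
\end{equation}
We prove \eqref{eq:dichotomy} for every infinitely divisible family, and for
every family with independent coordinates that have unimodal densities
(Theorem~\ref{thm:flat}).

\begin{example}\label{ex:flat}
Let $X_1,\dots,X_p$, $p\ge3$, be independent and drawn from exponential
tilts of any unimodal densities, not necessarily the same. They might be
truncated normal, truncated exponential, or inverse Gaussian variables.
Theorem~\ref{thm:flat} shows that $X$ is inadmissible, and
\eqref{eq:explicit} gives a better estimator. The theorem also covers
dependent models, such as the Wishart and negative multinomial families when
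they are infinitely divisible, and all multivariate compound Poisson
families.
\end{example}

Section~\ref{sec:rec} reviews the two notions of recurrence that we need.
Section~\ref{sec:karlin} presents the results on Karlin's conjecture, and
Section~\ref{sec:flat} treats the flat prior. Most proofs are in the
appendices. Throughout, $c$ and $C$ denote positive constants whose values
may change from line to line.

\section{Recurrence of diffusions and Markov chains}\label{sec:rec}

We use recurrence only through Dirichlet forms.

\begin{definition}
The prior $\nu$ is \textit{recurrent} if, for every compact
$B\subset\Omega$,
\[
\inf\Big\{\int_\Omega\|\nabla g\|^2\nu\,d\omega:\
g\in C_c^\infty(\Omega),\ g\ge1\text{ on }B\Big\}=0 .
\]
\end{definition}

This is recurrence of the diffusion with generator
$\Delta+\nabla\log\nu\cdot\nabla$, killed on leaving $\Omega$ \cite{FOT}.
When $p=1$ it is equivalent to \eqref{eq:K}. When $\lambda=0$ it is
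equivalent to the right side of \eqref{eq:dichotomy}, because a convex set
other than $\R^p$ lies in a half-space.

Next suppose that the posterior $Q(\cdot|x)$ is proper, and let
$R(\cdot|\omega)=\int Q(\cdot|x)P_\omega(dx)$ be Eaton's kernel. Let $f$ be a
nonnegative symmetric function on $\Omega^2$, and put
$\mathcal T(\omega)=\int f(\omega,\eta)R(d\eta|\omega)$. Call $f$ a
\textit{weight for $\theta$} if
$\|\theta(\omega)-\theta(\eta)\|^2\le Cf(\omega,\eta)$ and $\mathcal T$ is
finite, bounded away from zero, and $\nu$-integrable on each of a sequence of
sets of finite prior mass increasing to $\Omega$. The chain of Shea and Jones
has kernel $T=fR/\mathcal T$. By \cite{Eaton01}, it is locally recurrent if
and only if the form
\begin{equation}\label{eq:form}
\iint\big(g(\omega)-g(\eta)\big)^2f(\omega,\eta)\,
R(d\eta|\omega)\,\nu(\omega)\,d\omega
\end{equation}
has infimum zero over $\{g\in L^2(\mathcal T\nu):g\ge I_B\}$, for every $B$
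of finite positive $\mathcal T\nu$-measure. The main theorem of \cite{SJ}
implies the following. Suppose $f$ is a weight for $\theta$, the chain $T$ is
locally recurrent, and the formal Bayes estimator of $\theta$ has continuous
finite risk. Then no estimator dominates it with strictly smaller risk on a
set of positive prior mass.

\section{Admissibility via recurrence}\label{sec:karlin}

We begin with the known direction, which is due to Karlin \cite{Karlin} for
$p=1$ and follows from the method of Brown and Hwang \cite{BH} in general.
The short proof is recalled in Appendix~\ref{app:prelim}.

\begin{theorem}\label{thm:suff}
If $\nu$ is recurrent, then $\delta_{\lambda,\gamma}$ is admissible.
\end{theorem}

For the rest of this section $p=1$.

\subsection{The converse fails}

The next two theorems are proved in Appendix~\ref{app:counter}.

\begin{theorem}\label{thm:gaps}
Let $x_j=2^{4^j}$ for $j\ge0$. Let $\mu$ put mass $1$ at $0$ and mass $x_j^3$
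at each $x_j$. Then $\delta_{\lambda,\gamma}$ is admissible for all
$\lambda,\gamma\ge0$, although \eqref{eq:K} fails whenever $\lambda<1/3$.
\end{theorem}

This example relies on the gaps in the support, and one might hope to save
the conjecture by assuming that the family is regular. To see that this does
not work, consider the densities on $(0,\infty)$ given by
\begin{equation}\label{eq:h}
h^\circ(x)=\frac{x^2}{\{\log(e^8+x)\}^{3+3\beta}},\qquad
h(x)=h^\circ(x)\big\{1+\tau^{-9/4}\cos(\tau\log x)\big\}.
\end{equation}

\begin{theorem}\label{thm:smooth}
For every sufficiently large $\tau$ there is a $\beta\in(0,1)$ such that the
following hold for $\lambda=1/3$ and every $\gamma\ge0$.
\begin{enumerate}
\item[(a)] The densities $h$ and $h^\circ$ are log-concave, and
\eqref{eq:K} fails for both.
\item[(b)] If $\mu(dx)=h(x)dx$, then $\delta_{\lambda,\gamma}$ is admissible.
\item[(c)] If $\mu(dx)=h^\circ(x)dx$, then $\delta_{\lambda,\gamma}$ is
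inadmissible.
\end{enumerate}
\end{theorem}

The idea behind (b) is that the second integral in \eqref{eq:K} only just
converges. A better estimator would then supply a Laplace transform that is
very close to a multiple of $L^{4/3}$ on certain real intervals. This is
impossible, because $L^{4/3}$ branches at the complex zeros of $L$.

The two models have likelihoods, priors and variances that agree up to
factors $1+O(\tau^{-9/4})$. So no criterion that is unchanged by bounded
perturbations of these quantities can be both necessary and sufficient for
admissibility. In particular, the freedom to choose $f$ in
\eqref{eq:form} does not help.

\begin{corollary}\label{cor:chain}
In Theorem~\ref{thm:smooth}(b), $\delta_{\lambda,\gamma}$ is an admissible
formal Bayes estimator of $\theta$, but there is no weight for $\theta$ whose
chain $T$ is locally recurrent.
\end{corollary}

\begin{proof}
In both models $\delta_{\lambda,\gamma}$ is formal Bayes and has continuous
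finite risk. The measures $R(d\eta|\omega)\nu(\omega)d\omega$ for the two
models are bounded by constant multiples of each other. So are the
derivatives $\theta'(\omega)=\Var_\omega X$. Hence a weight for the mean
under $h$ is a weight for the mean under $h^\circ$. By \eqref{eq:form}, local
recurrence for $h$ would imply local recurrence for $h^\circ$. The theorem of
Shea and Jones would then contradict part (c), where the improvement is
strict everywhere by Lemma~\ref{lem:ineq}.
\end{proof}

\subsection{How much of the converse survives}

The value $\lambda=1/3$ in Theorem~\ref{thm:smooth} is critical, in that the
second integral in \eqref{eq:K} diverges for every larger $\lambda$. For
log-concave families, only critical values can be exceptional. The proof is
in Appendix~\ref{app:logconcave}.

\begin{theorem}\label{thm:logconcave}
Suppose $\mu$ has a log-concave Lebesgue density, and fix $\gamma\in\R$. Let
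$\lambda>0$. If one of the two integrals in \eqref{eq:K} is finite for all
exponents in a neighborhood of $\lambda$, then $\delta_{\lambda,\gamma}$ is
inadmissible. Consequently, for all but at most two values of $\lambda\ge0$,
the estimator $\delta_{\lambda,\gamma}$ is admissible if and only if
\eqref{eq:K} holds. The value $\lambda=0$ is never exceptional.
\end{theorem}

Theorem~\ref{thm:smooth} shows that exceptional values do occur, and
Theorem~\ref{thm:gaps} shows that without log-concavity they can fill an
interval.

\section{The Flat Prior for a Multivariate Mean}\label{sec:flat}

Stein \cite{Stein} proved \eqref{eq:dichotomy} for the normal family, and
Peng \cite{Peng} for independent Poisson variables. Hudson \cite{Hudson}
extended the inadmissibility of $X$ to independent coordinates that satisfy
an identity $\E[(X-\theta)g(X)]=\E[a(X)g'(X)]$ with $a$ free of the
parameter. Further identities, and solutions of the resulting differential or
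difference inequalities, are in \cite{Berger,Chou,GHT,Hwang}. These arguments
need an identity of a special form for the given model. The following theorem
does not.

\begin{theorem}\label{thm:flat}
Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] The distribution $P_\omega$ is infinitely divisible for some
$\omega\in\Omega$.
\item[(b)] The coordinates of $X$ are independent, and each has a unimodal
Lebesgue density for some value of its parameter.
\end{enumerate}
Then $X$ is admissible if and only if $p\le2$ and $\Omega=\R^p$. The same is
true of the mean of any number of independent copies of $X$.
\end{theorem}

Some hypothesis is needed. Theorem~\ref{thm:gaps} gives an admissible $X$
with $\Omega\ne\R$, and for independent Bernoulli coordinates $X$ is
admissible for every $p$ \cite{Gutmann}. We do not have a criterion that
covers all exponential families.

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
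Admissibility follows from Theorem~\ref{thm:suff}. For the converse, by
Lemma~\ref{lem:ineq} it is enough to find a nonzero randomized statistic $U$
whose mean $b(\omega)$ satisfies
\begin{equation}\label{eq:goal}
\dv b\ge c\,\E_\omega\|U\|^2\qquad\text{for all }\omega\in\Omega .
\end{equation}
For several copies of $X$, we compute $U$ from the first copy and apply the
same lemma to their sum. Case (a) is treated in Appendix~\ref{app:id}. We
treat (b) here.

Consider one coordinate, and drop its index. Let $h_\omega$ denote its
density, and let $h_{\omega_0}$ be unimodal. After reflecting the coordinate
if necessary, there is positive mass to the right of the mode. No reflection
is needed if $X$ is unbounded above. We can then translate $X$ so that, for
some $a>0$,
\[
h_{\omega_0}\text{ is nonincreasing on }(-a,\infty),\qquad
\theta(\omega_0)\le-a,\qquad P_{\omega_0}(X>0)>0 .
\]
Translate the parameter so that $\omega_0=1/a$. The base density is then
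$h(x)=e^{-x/a}h_{\omega_0}(x)$, which we take right-continuous on
$(-a,\infty)$.

When $X=x>0$, draw a variable $D$ with
\[
P(D>t\mid X=x)=h(x+t)/h(x)\le e^{-t/a},\qquad t\ge0 .
\]
This is the randomization in Khinchine's representation of a monotone density
as a mixture of uniform densities. We have
\[
Q(t):=P_\omega(X>0,\ D>t)=e^{-\omega t}P_\omega(X>t).
\]
Thus $Q$ is absolutely continuous, and we write $q=-Q'$. Put
$K(t)=\E_\omega[(X-\theta)I(X>t)]\ge0$. Then
\begin{equation}\label{eq:dQ}
\E_\omega[(X-\theta)I(X>0,\ D>t)]=\partial_\omega Q(t)
=-tQ(t)+e^{-\omega t}K(t).
\end{equation}

We claim that $e^{-\omega t}K(t)$ is nonincreasing in $t>0$, that is,
\begin{equation}\label{eq:claim}
\omega K(t)+(t-\theta)h_\omega(t)\ge0 .
\end{equation}
Let $k=\omega-1/a$, so that $e^{-kx}h_\omega(x)$ is nonincreasing on
$(-a,\infty)$. The claim is clear if $\omega\ge0$ and $\theta\le t$. If
$\theta>t$, then $k>0$, and
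\[
K(t)=\int_{-\infty}^t(\theta-x)h_\omega(x)\,dx
\ge(\theta-t)h_\omega(t)\int_0^ae^{-kr}dr
\ge\frac{(\theta-t)h_\omega(t)}{k+1/a}.
\]
Since $k+1/a=\omega$, this gives \eqref{eq:claim}. If $\omega<0$, then
$t-\theta\ge a$, and
\[
K(t)\le h_\omega(t)\Big(\frac{t-\theta}{|k|}+\frac1{k^2}\Big)
\le(t-\theta)h_\omega(t)\,\frac{|k|+1/a}{k^2}.
\]
Since $|\omega|=|k|-1/a$, this gives \eqref{eq:claim} again.

By \eqref{eq:dQ} and \eqref{eq:claim}, the signed measure
$\E_\omega[(X-\theta)I(X>0,\,D\in dt)]$ has a density that is at least
$(tQ)'=Q-tq$. Hence, for any fixed $g\ge0$ of at most linear growth,
\begin{equation}\label{eq:key}
\partial_\omega\E_\omega[I(X>0)g(D)]\ge\int_0^\infty g(t)\{Q(t)-tq(t)\}\,dt .
\end{equation}

Suppose $p\ge3$. Make this construction independently in each coordinate, and
set
\begin{equation}\label{eq:explicit}
U_i=D_i\,I\big(X_j>0\text{ for all }j,\ \ D_i<D_j\text{ for all }j\ne i\big).
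\end{equation}
Let $\mathbf Q=\prod_jQ_j$. Ties have probability zero, so
$\E\|U\|^2=2\int t\,\mathbf Q\,dt$. Apply \eqref{eq:key} in coordinate $i$
with $g(t)=t\prod_{j\ne i}Q_j(t)$, which does not depend on $\omega_i$.
Summing over $i$ gives
\[
\dv b\ge\int_0^\infty\big(p\,t\,\mathbf Q+t^2\mathbf Q'\big)dt
=(p-2)\int_0^\infty t\,\mathbf Q\,dt=\frac{p-2}{2}\,\E\|U\|^2 .
\]
This is \eqref{eq:goal}. By \eqref{eq:risk}, the estimator
$X-r\E[U|X]$ dominates $X$ whenever $0<r<p-2$.

Finally suppose $\Omega\ne\R^p$. After a reflection, some coordinate has a
finite upper parameter endpoint $\overline\omega$, and so is unbounded above.
Let $U=I(X>0)e^{-D}$ in that coordinate, and let the other coordinates of $U$
be zero. For $\omega\ge1/a$, inequality \eqref{eq:key} gives
\[
b'\ge\int_0^\infty te^{-t}Q(t)\,dt
\ge\int_0^\infty te^{-t-\overline\omega t}P_{1/a}(X>t)\,dt=c\ge c\E U^2 .
\]
For $\omega\le1/a$ we have $\theta\le-a$, so
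$b'=\E[U(X-\theta)]\ge a\E U^2$. Hence \eqref{eq:goal} holds.
\end{proof}

\appendix

\section{Preliminaries}\label{app:prelim}

The material in this appendix is classical, and goes back to Karlin
\cite{Karlin} when $p=1$. A \textit{randomized statistic} is a random vector
whose conditional law given $X$ does not depend on $\omega$.

\subsection{The differential inequality}

\begin{lemma}\label{lem:ineq}
The estimator $\delta=\delta_{\lambda,\gamma}$ is inadmissible if and only if
there are $c>0$ and a function $u$ with
$0<\E_\omega\|u(X)\|^2<\infty$ on $\Omega$ whose mean $b$ satisfies
\begin{equation}\label{eq:ineq}
\dv(\nu b)\ge c\,\nu\,\E_\omega\|u\|^2\qquad\text{on }\Omega .
\end{equation}
In that case some estimator has strictly smaller risk at every $\omega$. It
is enough that these conditions hold with a randomized statistic $U$ in place
of $u$.
\end{lemma}

\begin{proof}
The gradient of $\nu(\omega)e^{\omega\cdot x}/L(\omega)$ is the function
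itself times $(1+\lambda)(\delta(x)-\theta)$. Hence
$\dv(\nu b)=(1+\lambda)\nu\E_\omega[u\cdot(\delta-\theta)]$, and
\begin{equation}\label{eq:risk}
\risk(\delta;\omega)-\risk(\delta-u;\omega)
=\frac{2}{1+\lambda}\,\frac{\dv(\nu b)}{\nu}-\E_\omega\|u\|^2 .
\end{equation}
If $\delta-u$ dominates $\delta$, then $u$ is square integrable and satisfies
\eqref{eq:ineq}. It is not null under any $P_\omega$, since these measures
are equivalent. Conversely, under \eqref{eq:ineq}, $\delta-ru$ is strictly
better than $\delta$ for small $r>0$. Given $U$, the function $u=\E[U|X]$ has
the same mean and no larger second moment. It is not null, because
$\dv(\nu b)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
Suppose \eqref{eq:ineq} holds. For $g\in C_c^\infty(\Omega)$,
\[
c\int g^2\|b\|^2\nu\le\int g^2\dv(\nu b)=-2\int g\,b\cdot\nabla g\ \nu .
\]
By the Cauchy--Schwarz inequality,
$c^2\int g^2\|b\|^2\nu\le4\int\|\nabla g\|^2\nu$. Recurrence forces $b=0$,
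which contradicts \eqref{eq:ineq}.
\end{proof}

\subsection{One dimension}

In this subsection and in Appendices~\ref{app:counter}
and~\ref{app:logconcave}, $p=1$ and we index the family by $s=-\omega$. Thus
$L(s)=\int e^{-sx}\mu(dx)$, the mean $\theta=-L'/L$ is decreasing, and
$\nu=e^{-\lambda\gamma s}L^{-\lambda}$. Inequality \eqref{eq:ineq} becomes
\begin{equation}\label{eq:ineq1}
-b'-\lambda(\theta-\gamma)b=-(\nu b)'/\nu\ge c\,\E_su^2 .
\end{equation}

\begin{lemma}\label{lem:flux}
Suppose $s$ ranges over $(0,\infty)$ and $\int_1^\infty ds/\nu=\infty$. Let
$u$ be as in Lemma~\ref{lem:ineq}. Then $F=\nu b$ is positive and decreasing,
and
\[
\frac1{F(s)}\ge c\int_0^s\frac{K(t)}{\nu(t)}\,dt,\qquad
\text{where }K(s)=\frac{\E_su^2}{b(s)^2}\ge1 .
\]
\end{lemma}

\begin{proof}
We have $F'<0$, and $(1/F)'\ge cK/\nu\ge c/\nu$ wherever $F\ne0$. If
$F(s_0)\le0$, then $1/F$ is negative on $(s_0,\infty)$ and yet tends to
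$+\infty$. So $F>0$, and integration gives the result.
\end{proof}

\section{Proofs of Theorems~\ref{thm:gaps}
and~\ref{thm:smooth}}\label{app:counter}

In both theorems $s$ ranges over $(0,\infty)$.

\subsection{Proof of Theorem~\ref{thm:gaps}}

For $s\le1$ we have $L(s)\le1+\sum_{i\ge0}8^ie^{-s2^i}\le Cs^{-3}$. So
\eqref{eq:K} fails when $\lambda<1/3$.

Suppose $\delta-u$ dominates $\delta=\delta_{\lambda,\gamma}$. Since
$\nu\le1$, Lemma~\ref{lem:flux} applies, and $F=\nu b$ is positive and
decreasing. At $s=1/x_j$ we have $L(s)\ge x_j^3/e$. As $x_j=x_{j-1}^4$,
\[
\E_s(X-x_j)^2\le\frac{e}{x_j}\Big(1+\sum_{i<j}x_i^3\Big)
+e\sum_{i>j}x_i^5\exp(-x_i^{3/4})\longrightarrow0 .
\]
Along this sequence, therefore, $\Var_sX\to0$ and eventually $\theta>\gamma$.
The squared bias of $\delta-u$ is at most the risk of $\delta$, so
\[
\Big(b+\frac{\lambda(\theta-\gamma)}{1+\lambda}\Big)^2
\le\Var_sX+\Big(\frac{\lambda(\theta-\gamma)}{1+\lambda}\Big)^2 .
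\]
Since $b>0$, it follows that $F^2\le b^2\le\Var_sX\to0$. A positive
decreasing function cannot tend to zero along a sequence $s\downarrow0$.
\qed

\subsection{Proof of Theorem~\ref{thm:smooth}(a)}

Write $A=e^8$, $\eps=\tau^{-9/4}$, $\ell(x)=\{\log(A+x)\}^{-3-3\beta}$ and
$k=\log(1/s)$. For every $\beta\in(0,1)$ we have
$x^2(\log\ell)''\le6\cdot9/64<1$. Hence $x^2(\log h^\circ)''<-1$ and
$x^2(\log h)''<-1+O(\eps\tau^2)$. Both are negative when $\tau$ is large.

For $x>0$ and $s>0$,
\begin{equation}\label{eq:potter}
\frac{\log(A+1/s)}{\log(A+x/s)}\le1+\log^+(1/x),
\end{equation}
and the left side tends to $1$ as $s\to0$. By dominated convergence, in both
models $L(s)\asymp s^{-3}\ell(1/s)$ as $s\to0$. Therefore
\begin{equation}\label{eq:nu}
1/\nu(s)\asymp s^{-1}k^{-1-\beta}\qquad(s\to0).
\end{equation}
This is integrable, so \eqref{eq:K} fails. Note also that $L(s)\asymp s^{-3}$
as $s\to\infty$, so that $\int_1^\infty ds/\nu=\infty$. \qed

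\subsection{Proof of Theorem~\ref{thm:smooth}(b)}

We first choose $\beta$. For $\re z>0$ let
\[
L_\infty(z)=\int_0^\infty e^{-zx}x^2\{1+\eps\cos(\tau\log x)\}\,dx
=2z^{-3}\{1+a\cos(\tau\log z-\phi)\},
\]
where $a=\eps|\Gamma(3+i\tau)|/2<1$ and $\phi=\arg\Gamma(3+i\tau)$. By
Stirling's formula, $a\cosh(\pi\tau/2)\asymp\tau^{1/4}$. So for large $\tau$
there is a $y\in(0,\pi\tau/2)$ with $a\cosh y=1$. Then
$z_0=\exp\{(\phi+\pi+iy)/\tau\}$ is a simple, nonreal zero of $L_\infty$ in
the right half-plane.

Let $\Delta$ be a closed disc about $z_0$ in the right half-plane that
contains no other zero and no real point. Let $q=e^{-2\pi/\tau}$ and
$J=[q,1]$. Choose an open disc $\mathcal D\supset\Delta\cup J$ and an integer
$m\ge1$ with $\re z\ge q^m$ on $\mathcal D$. Let $w\in(0,1)$ be the minimum
on $\partial\Delta$ of the harmonic measure of $J$ in
$\mathcal D\setminus J$. The two constants theorem
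\cite[Section~4.3]{Ransford} gives, for every bounded holomorphic $H$ on
$\mathcal D$,
\begin{equation}\label{eq:two}
\sup_{\partial\Delta}|H|\le\big(\sup_J|H|\big)^w
\big(\sup_{\mathcal D}|H|\big)^{1-w}.
\end{equation}
All these objects depend only on $\tau$. We set $\beta=w/2$.

Suppose that $\delta_{1/3,\gamma}$ is inadmissible, and let $u$, $F$ and $K$
be as in Lemma~\ref{lem:flux}. That lemma and \eqref{eq:nu} give
\[
F(s)\le Ck^\beta\quad(s\le q),\qquad\int_0^1\frac{K}{\nu}\,ds<\infty .
\]
Put $s_j=q^j$. Let $\sigma_j$ minimize $K$ on $[s_{j+m+1},s_{j+m}]$, and let
$d_j=\log F(s_{j+m+1})-\log F(s_j)\ge0$. Then
\[
\sum_{j\ge1}K(\sigma_j)j^{-1-\beta}<\infty,\qquad
\sum_{j=1}^{2N}d_j\le C\log N\quad(N\ge2),
\]
where the second sum telescopes. Hence for each $N$ there is a
$j=j(N)\in(N,2N]$ with
\begin{equation}\label{eq:good}
K(\sigma_j)\le CN^\beta\qquad\text{and}\qquad d_j\le C(\log N)/N .
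\end{equation}

The function $G(z)=\int u(x)e^{-zx}h(x)\,dx$ is holomorphic for $\re z>0$.
For real $s>0$ and $\re z\ge s$,
\begin{equation}\label{eq:G}
G(s)=F(s)e^{\gamma s/3}L(s)^{4/3},\qquad
|G(z)|\le L(s)\E_s|u|\le K(s)^{1/2}G(s).
\end{equation}
Let $c_j=s_j^{-3}\ell(1/s_j)$, and define
\[
L_j(z)=\frac{L(s_jz)}{c_j},\qquad G_j(z)=\frac{G(s_jz)}{F(s_j)c_j^{4/3}} .
\]
Since $\tau\log s_j$ is a multiple of $2\pi$, \eqref{eq:potter} shows that
$L_j\to L_\infty$ locally uniformly in the right half-plane. For $z\in J$,
\[
\frac{G_j(z)^3}{L_j(z)^4}=\Big(\frac{F(s_jz)}{F(s_j)}\Big)^3e^{\gamma s_jz}
=1+O\Big(\frac{\log N}{N}\Big)
\]
by \eqref{eq:good}. For $z\in\mathcal D$ we have $\re(s_jz)\ge\sigma_j$, so
\eqref{eq:G} and \eqref{eq:good} give
\[
|G_j(z)|\le K(\sigma_j)^{1/2}e^{d_j+\gamma/3}L_j(q^{m+1})^{4/3}
\le CN^{\beta/2}.
\]
Now apply \eqref{eq:two} to $H=G_j^3-L_j^4$. We obtain
\[
\sup_{\partial\Delta}|G_j^3-L_j^4|
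\le C\Big(\frac{\log N}{N}\Big)^wN^{3w/4}\longrightarrow0 .
\]
Thus $G_j^3\to L_\infty^4$ uniformly on $\partial\Delta$. By Rouch\'e's
theorem, for large $N$ the function $G_j^3$ has exactly four zeros in
$\Delta$, counted with multiplicity. But that number must be a multiple of
three. \qed

\subsection{Proof of Theorem~\ref{thm:smooth}(c)}

For a constant $t_0>0$ to be chosen, let
\[
\kappa(dt)=\frac{I(t>t_0)\,dt}{\log(A+t-t_0)},\qquad
u(x)=\frac{(\kappa*h^\circ)(x)}{h^\circ(x)} .
\]
Then $b(s)=\int e^{-st}\kappa(dt)>0$. Since $h^\circ$ is increasing,
\[
0\le u(x)\le\kappa[0,x]\le C\chi(x),\qquad\text{where }\chi(x)=x/\log(A+x).
\]
Let $Y$ be independent of $X$ with law $e^{-st}\kappa(dt)/b(s)$. Then
$\E Y=-b'/b$ and $\E_su^2\le Cb\,\E\chi(X+Y)$.

If $W$ has density proportional to $x^n\{\log(A+x)\}^{-r}e^{-sx}$ on
$(0,\infty)$, then integration by parts and \eqref{eq:potter} give
\[
s\E W=n+1-r\E\frac{W}{(A+W)\log(A+W)}=n+1-\frac{r+o(1)}{k}\qquad(s\to0).
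\]
Apply this to $X$, with $n=2$ and $r=3+3\beta$, and to $Y-t_0$, with $n=0$
and $r=1$. There is an $s_1<1$, not depending on $t_0$, such that
$\E Y-\theta/3\ge\beta/(2sk)$ for $s\le s_1$. Also
$\chi(x)\le s^{-1/2}+2x/k$, so $\E\chi(X+Y)\le C/(sk)$ for $s\le s_1$.

Take $t_0=1+\theta(s_1)$. Then for $s\ge s_1$ we have $\E Y-\theta/3\ge1$,
while $\E\chi(X+Y)$ is bounded. So \eqref{eq:ineq1} holds for all $s$ when
$\gamma=0$. Since $b>0$, it holds for every $\gamma\ge0$. \qed

\section{Proof of Theorem~\ref{thm:logconcave}}\label{app:logconcave}

We will again take $u=(\kappa*h)/h$, where $h$ is the density of $\mu$. We
would like the Laplace transform of $\kappa$ to be close to a power of $L$.
That power need not be a Laplace transform, so we allow $\kappa$ to be signed.

\subsection{An approximation lemma}

\begin{lemma}\label{lem:approx}
Let $\vartheta:(0,\infty)\to[0,\infty)$ be nonincreasing, and let
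$0<\eps<1$. There is a signed Radon measure $\kappa$ on $[0,\infty)$ whose
Laplace transform $b$ is positive on $(0,\infty)$ and satisfies, for all
$s>0$,
\begin{gather}
(1-\eps)\vartheta((1+\eps)s)\le-\frac{b'(s)}{b(s)}
\le(1+\eps)\vartheta((1-\eps)s)+\frac{\eps}{s},\label{eq:a1}\\
\int e^{-st}|\kappa|(dt)\le Cb(s),\qquad
\int te^{-st}|\kappa|(dt)\le-Cb'(s).\label{eq:a2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\eta=\eps/3$ and $\rho=1+\eta$. For $j\in\mathbb Z$ put $s_j=\rho^j$ and
$\Theta_j=\vartheta(s_j)-\vartheta(s_{j+1})$. The step function
$\vartheta(\infty)+\sum_j\Theta_jI(s\le s_j)$ lies between
$\vartheta(\rho s)$ and $\vartheta(s)$. Given $M\ge1/\eta$, call $j$
\textit{large} if $s_j\Theta_j\ge M$. Write the step function as
$\vartheta_1+\vartheta_2$, where $\vartheta_1$ consists of the constant and
the large steps. Then $s\vartheta_2(s)\le M\rho/\eta$.

For the large steps, set
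\[
b_1(s)=e^{-\vartheta(\infty)s}\prod_{j\text{ large}}
\frac{1+e^{\Theta_j(s_j-s)}}{1+e^{\Theta_j(s_j-1)}},
\quad\text{so that}\quad
-\frac{b_1'}{b_1}=\vartheta(\infty)
+\sum_{j\text{ large}}\frac{\Theta_j}{1+e^{\Theta_j(s-s_j)}} .
\]
Each term of the sum is at most $\Theta_j$. If $s_j\ge\rho s$, the term is at
least $\Theta_j/(1+e^{-M\eta/\rho})$. If $r_j=s/s_j>\rho$, it is at most
$s^{-1}Mr_je^{-M(r_j-1)}$. The $r_j$ form a geometric sequence, so we can fix
$M$ large enough that, for all $s$,
\begin{equation}\label{eq:b1}
(1-\eta)\vartheta_1(\rho s)\le-b_1'/b_1\le\vartheta_1(s/\rho)+\eta/s .
\end{equation}
These estimates also show that the sum and the product converge locally
uniformly. Each factor is the Laplace transform of a positive measure. By the
continuity theorem, $b_1$ is the Laplace transform of a positive measure
$\kappa_1$.

For the remaining steps, let $\vartheta_3=\vartheta_2+\eta/s$ and
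$g(s)=\exp\int_s^1\vartheta_3$. We have $\eta\le s\vartheta_3(s)\le M'$ for
some $M'$, so
\begin{equation}\label{eq:g}
r^{-M'}\le g(rs)/g(s)\le r^{-\eta}\qquad(r\ge1).
\end{equation}
The function $B(v)=(2^{-v}-4^{-v})^N$ is positive, has its maximum at $v=1$,
and is the Laplace transform of a finite signed measure $\sigma$ on
$[N\log2,2N\log2]$. Let $\xi$ have density $c_NB(v)/v$ on $(0,\infty)$. As
$N\to\infty$, $\xi\to1$ in probability and $\E\xi^a\to1$ for every real $a$.
Define
\[
b_2(s)=\E g(s/\xi)=c_N\int_0^\infty g(r)B(s/r)\,\frac{dr}{r},
\quad\text{so that}\quad
-b_2'(s)=\E\big[\xi^{-1}\vartheta_3(s/\xi)g(s/\xi)\big].
\]
By \eqref{eq:g}, the following hold uniformly in $s$ as $N\to\infty$. The
ratio $b_2(s)/g(s)$ tends to $1$, and so does
$\E[\xi^{-1}g(s/\xi)I(1/\rho\le\xi\le\rho)]/g(s)$. The contribution of
$\xi\notin[1/\rho,\rho]$ to $-b_2'(s)$ is $o(1)g(s)/s$. Since $\vartheta_3$
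is nonincreasing and at least $\eta/s$, we can fix $N$ such that
$b_2\asymp g$ and
\begin{equation}\label{eq:b2}
(1-\eta)\vartheta_3(\rho s)\le-b_2'/b_2\le\rho\,\vartheta_3(s/\rho).
\end{equation}

Let $\sigma_r$ be the image of $\sigma$ under $t\mapsto t/r$, and put
$\kappa_2=c_N\int g(r)\sigma_r\,dr/r$. By \eqref{eq:g}, for $i=0,1$,
\[
\int t^ie^{-st}|\kappa_2|(dt)\le C\int_0^\infty g(r)r^{-i}2^{-Ns/r}
\,\frac{dr}{r}\le Cs^{-i}g(s).
\]
Thus $\kappa_2$ has Laplace transform $b_2$. It satisfies \eqref{eq:a2},
because $-b_2'\ge cg/s$.

Finally let $\kappa=\kappa_1*\kappa_2$, so that $b=b_1b_2$. Adding
\eqref{eq:b1} and \eqref{eq:b2} gives \eqref{eq:a1}. The bound
$|\kappa|\le\kappa_1*|\kappa_2|$ and the product rule give \eqref{eq:a2}.
\end{proof}

Translate $X$ so that $\gamma=0$. The integrand in \eqref{eq:K} is then
$L^\lambda$. We treat finite and infinite endpoints separately. In both cases
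we write $\alpha=(1-\eps)/(1+\eps)$.

\subsection{A finite endpoint}

After a reflection and a translation of the parameter, $s$ ranges over
$(0,\bar s)$ and $\int_0L^{\lambda'}ds<\infty$ for some $\lambda'>\lambda$.
The density $h$ is nondecreasing. Otherwise log-concavity would make it decay
exponentially at $+\infty$, and $L$ would be finite for some $s<0$. Hence $L$
tends to infinity as $s\to0$ and is monotone near $0$. It follows that
$L(s)^{\lambda'}\le C/s$ near $0$.

Let $m(s)=1+\E_sX^+$, and put $m(s)=1$ for $s\ge\bar s$. Then $m$ is
nonincreasing and $\theta\le m$. Near $0$ we have $m\le\theta+C$, so
\[
\int_s^1m(v)\,dv\le\frac{1}{\lambda'}\log\frac1s+C\qquad(s\le1).
\]
Choose $\lambda_1\in(\lambda,\lambda')$, and apply Lemma~\ref{lem:approx} to
$\vartheta(s)=\lambda_1m(s/(1+\eps))/(1-\eps)$. This gives
\[
\lambda_1m(s)\le-b'/b\le\lambda_1\alpha^{-1}m(\alpha s)+\eps/s .
\]
Take $\eps$ so small that $\lambda_1/(\alpha^2\lambda')+\eps\le1$.
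Integrating the upper bound gives $b(s)\le C/s$ for $s\le1$. By
\eqref{eq:a2}, it follows that $|\kappa|[0,t]\le C(1+t)$.

Define $u=(\kappa*h)/h$ on $\{h>0\}$. The function $|\kappa|*h$ vanishes
wherever $h$ does, so $\E_su=b(s)$. Since $h$ is log-concave, nondecreasing
and not constant, there are $x_0$ and $c$ such that
\[
\frac{h(x-t)}{h(x)}\le\min\big\{1,\ e^{-c(t-(x-x_0)^+)}\big\}\qquad(t\ge0).
\]
Hence $|u(x)|\le C(1+x^+)$. By \eqref{eq:a2},
\[
\E_su^2\le\frac{C}{L(s)}\iint(1+x^++t)\,e^{-s(x+t)}h(x)\,dx\,|\kappa|(dt)
\le C(mb-b')\le-Cb' .
\]
On the other hand, $-b'-\lambda\theta b\ge-(1-\lambda/\lambda_1)b'$. So
\eqref{eq:ineq1} holds, and $\delta_{\lambda,0}$ is inadmissible.

\subsection{An infinite endpoint}

After a reflection, $\int^\infty L^{\lambda'}ds<\infty$ for some
$\lambda'\in(0,\lambda)$. This forces $\mu$ to live on $(0,\infty)$. If the
support starts at $x_->0$, then $\max(\delta_{\lambda,0},x_-)$ dominates
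$\delta_{\lambda,0}$. So we may assume that it starts at $0$. Then, as
$s\to\infty$,
\[
\theta(s)\to0,\qquad\log L(s)=o(s),\qquad L(s)^{\lambda'}\le C/s .
\]
Fix $x_0$ in the interior of the support. By log-concavity,
\begin{equation}\label{eq:almost}
h(y)\le Ch(x)\qquad(y\le x,\ \ 0<x\le x_0).
\end{equation}
Fix a parameter value $s_0\ge2/x_0$. For $s\ge s_0$, \eqref{eq:almost} gives
$P_s(X\le1/s)\le CP_s(X>1/s)$, and therefore $\theta(s)\ge c/s$.

Choose $\lambda'<\lambda_1<\lambda_2<\lambda$, and apply
Lemma~\ref{lem:approx} to
\[
\vartheta(s)=\frac{\lambda_1}{1+\eps}\,
\theta\Big(\max\Big\{s_0,\frac{s}{1-\eps}\Big\}\Big).
\]
If $\eps$ is small enough, then
\[
\lambda_1\alpha\,\theta(s/\alpha)\le-b'/b\le\lambda_2\theta(s)\quad(s\ge s_0)
\qquad\text{and}\qquad\lambda_1\alpha^2\ge\lambda' .
\]
Integrating the lower bound gives
$b(s)\le CL(s/\alpha)^{\lambda_1\alpha^2}\le C/s$ for $s\ge s_0$. Hence
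$|\kappa|[0,x]\le Cx$ for $x\le x_0$.

For $r\ge s_0$ let $\kappa_r(dt)=e^{-rt}\kappa(dt)/b(r)$, which has Laplace
transform $b_r(s)=b(s+r)/b(r)$. It has total mass one. By \eqref{eq:a2}, its
total variation is bounded uniformly in $r$, and
$\int t\,|\kappa_r|(dt)\le C\theta(r)\to0$. Define
\[
u_r=(\kappa_r*h)/h\ \text{ on }(0,x_0),\qquad u_r=1\ \text{ on }[x_0,\infty).
\]
By \eqref{eq:almost}, the functions $u_r$ are uniformly bounded and satisfy
$|u_r(x)|\le C_rx$. They converge pointwise to $1$ as $r\to\infty$, because
$h$ is continuous on $(0,x_0)$. For $u=-u_r$, the left side of
\eqref{eq:ineq1} equals
\[
\mathcal G_r(s)=\E_s\big[u_r(X)\{(1+\lambda)\theta-X\}\big].
\]

Consider large $s$ first. Replacing $u_rh$ by $\kappa_r*h$ on all of
$(0,\infty)$ turns $\mathcal G_r$ into
$\lambda\theta b_r+b_r'\ge(\lambda-\lambda_2)\theta b_r$. The replacement
affects only $x\ge x_0$, so its error is at most $Ce^{-sx_0}/L(s)$, uniformly
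in $r$. Also $b_r(s)\ge\{L(s+s_0)/L(s_0)\}^{\lambda_2}=e^{-o(s)}$, uniformly
in $r$. Hence there is an $s_1$, not depending on $r$, such that for
$s\ge s_1$,
\[
\mathcal G_r\ge\tfrac12(\lambda-\lambda_2)\theta b_r
\qquad\text{and}\qquad P_s(X\ge x_0)\le\theta b_r .
\]
For these $s$, the bound $|u_r(x)|\le C_rx$ and \eqref{eq:a2} give
\[
\E_su_r^2\le C_r(\theta b_r-b_r')+P_s(X\ge x_0)\le C_r\theta b_r .
\]

Now let $s\le s_1$. On $(0,x_0)$ the likelihood ratio $dP_s/dP_{s_1}$ is at
most $1/P_{s_1}(X>x_0)$. So $\E_s|u_r-1|\to0$ as $r\to\infty$, uniformly in
$s\le s_1$. Since $\theta(s)\ge\theta(s_1)>0$, for large $r$ we have
\[
\mathcal G_r\ge\lambda\theta-\{(1+\lambda)\theta+x_0\}\E_s|u_r-1|
\ge\lambda\theta(s_1)/2\ge c\,\E_su_r^2 .
\]
For such an $r$, \eqref{eq:ineq1} holds for all $s$, and
$\delta_{\lambda,0}$ is inadmissible.

\subsection{The exceptional values}

The log-convex function $L$ is monotone near each endpoint. So near a given
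endpoint, either $L\ge1$ throughout or $L\le1$ throughout. The set of
$\lambda>0$ for which the corresponding integral converges therefore has at
most one boundary point in $(0,\infty)$. Apart from these two possible
points, the preceding subsections and Theorem~\ref{thm:suff} give the stated
equivalence. The case $\lambda=0$ follows from Theorem~\ref{thm:flat}(b).
\qed

\section{Infinitely Divisible Families}\label{app:id}

Here we verify \eqref{eq:goal} in case (a) of Theorem~\ref{thm:flat}, when
$p\ge3$ or $\Omega\ne\R^p$. The idea is to build $U$ from at most three
Gaussian or Poisson components of $X$. The use of harmonic numbers for the
Poisson components comes from \cite{Peng,Hudson}.

\subsection{The components}

Translate the parameter so that $\mu=P_0$ is infinitely divisible, with
L\'evy measure $\Pi$ and Gaussian covariance $\Sigma=\sum_jg_jg_j^{\top}$.
The set
\[
\mathcal S=\{g_j\}\cup(\supp\Pi\setminus\{0\})
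\]
spans $\R^p$, since $\mu$ is not concentrated on a hyperplane. Recall that
$L(\omega)<\infty$ if and only if
$\int_{\|y\|>1}e^{\omega\cdot y}\Pi(dy)<\infty$ \cite[Theorem~25.17]{Sato}.
In particular,
\begin{equation}\label{eq:jump}
L(w)=\infty\quad\Longrightarrow\quad
w\cdot y>0\text{ for some }y\in\supp\Pi .
\end{equation}

Let $e_1,\dots,e_d\in\mathcal S$ be linearly independent, and choose vectors
$e_j^*$ with $e_i\cdot e_j^*=I(i=j)$. Label each $e_i$ as Gaussian or Poisson
according to the part of $\mathcal S$ from which it is taken. For Poisson
$e_i$, let $A_i$ be the ball of radius $\rho$ about $e_i$. We take $\rho$
small enough that these balls are disjoint and away from the origin.

Under $P_0$, write $X$ as a sum of $d+1$ independent terms. For Gaussian
$e_i$, the $i$th term is $Z_ie_i$ with $Z_i$ standard normal. For Poisson
$e_i$, it is the sum of the $N_i$ points of a Poisson process with intensity
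$\Pi$ on $A_i$, and we put $Z_i=\sum_{n=1}^{N_i}1/n$. The last term is the
remainder. Tilt the joint law by $e^{\omega\cdot X}/L(\omega)$. Then $X$ has
law $P_\omega$, the terms stay independent, and $Z=(Z_1,\dots,Z_d)$ is a
randomized statistic. In the two cases,
\[
Z_i\sim N(\eta_i,1),\ \ \eta_i=\omega\cdot e_i,
\qquad\text{or}\qquad
N_i\sim\text{Poisson}(e^{\eta_i}),\ \
\eta_i=\log\int_{A_i}e^{\omega\cdot y}\Pi(dy).
\]
Either way, $\|\nabla\eta_i-e_i\|\le\rho$ on $\R^p$.

For a bounded smooth $f$ on $[0,\infty)$ with bounded derivative,
\begin{equation}\label{eq:deriv}
\frac{d}{d\eta_i}\E[f(Z_i)I(Z_i>0)]
=\E[D_if(Z_i)I(Z_i>0)]+f(0)\,r_i(\eta_i)P(Z_i>0).
\end{equation}
In the Gaussian case this is integration by parts. There $D_if=f'$, and $r_i$
is the ratio of the standard normal density to its distribution function. In
the Poisson case it follows from
$\frac{d}{d\eta}\E g(N)=\E[N\{g(N)-g(N-1)\}]$. There
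$D_if(Z_i)=N_i\{f(Z_i)-f(Z_i-1/N_i)\}$ and
$r_i(\eta)=e^\eta/(\exp(e^\eta)-1)$. In both cases $r_i$ is positive and
decreasing.

\subsection{The basic inequality}

Let $V:[0,\infty)^d\setminus\{0\}\to(0,\infty)^d$ be smooth and homogeneous
of degree $-1$. For $M\ge2$ put $y_i=Z_i+M$, $S=\sum_iy_i$, and
\[
U=I(Z>0)\sum_jV_j(y)\,e_j^* ,
\]
where $Z>0$ means that every $Z_i$ is positive. Write $\E^+$ for expectation
conditional on $Z>0$. The chain rule and \eqref{eq:deriv} give
\[
\dv b=P(Z>0)\sum_{i,j}(\nabla\eta_i\cdot e_j^*)\,
\E^+\big[D_iV_j(y)+r_i(\eta_i)V_j(y^{(i)})\big],
\]
where $y^{(i)}$ is $y$ with $Z_i$ replaced by $0$.

We have $\nabla\eta_i\cdot e_j^*=I(i=j)+O(\rho)$. By homogeneity,
$V_j\asymp S^{-1}$ and $|\partial_iV_j|\le CS^{-2}$. Since $D_iV_j$ is an
average of $\partial_iV_j$ over a segment of length at most one,
$|D_iV_j-\partial_iV_j|\le CS^{-3}$. For small $\rho$,
\[
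\sum_j(\nabla\eta_i\cdot e_j^*)V_j(y^{(i)})\ge c/S\ge cM/S^2 .
\]
Therefore
\begin{equation}\label{eq:basic}
\dv b\ge P(Z>0)\,\E^+\Big[\dv V(y)
+S^{-2}\Big(cM\sum_ir_i(\eta_i)-C\rho-\frac CM\Big)\Big],
\end{equation}
while $\E\|U\|^2\le CP(Z>0)\E^+S^{-2}$. The constants depend only on $V$ and
the $e_i$. It remains to make the expectation in \eqref{eq:basic} at least
$c\E^+S^{-2}$ for all $\omega\in\Omega$.

\subsection{The case $p\ge3$}

Take $d=3$ and $V_j=y_j/S^2+1/(6S)$. Then $\dv V=1/(2S^2)$, so it suffices to
take $\rho$ small and $M$ large.

\subsection{The case $p=1$ and $\Omega\ne\R$}

By reflection we may assume that $\Omega$ is bounded above. By
\eqref{eq:jump} there is a positive $e_1\in\supp\Pi$. Take $d=1$ and
$V=1/y_1$, and fix a small $\rho$. Then $\eta_1$ is bounded above on
$\Omega$, so $r_1(\eta_1)$ is bounded away from zero. It suffices to take $M$
large.

\subsection{The case $p=2$ and $\Omega\ne\R^2$}

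There is an $e\ne0$ such that $e\cdot\omega$ is bounded above on $\Omega$,
and hence on $\{L<\infty\}$. Choose $e_2\in\mathcal S$ not parallel to $e$.
Then choose $w\perp e_2$ with $w\cdot e$ so large and positive that
$L(w)=\infty$. By \eqref{eq:jump} there is an $e_1\in\supp\Pi$ with
$w\cdot e_1>0$. Thus $e_1$ and $e_2$ are independent, and
$e=a_1e_1+a_2e_2$ with $a_1>0$.

By the mean value theorem,
$\eta_i(\omega)-\eta_i(0)=\omega\cdot\tilde e_i$ with
$\|\tilde e_i-e_i\|\le\rho$. For small $\rho$, the coefficients of $e$ in the
basis $\tilde e_1,\tilde e_2$ are close to $a_1$ and $a_2$. So there is a
$K\ge2$, not depending on $\rho$, such that
\begin{equation}\label{eq:cone}
\eta_1\le K|\eta_2|+C_\rho\qquad\text{on }\Omega .
\end{equation}

Choose $\eps>0$ and a smooth $f:[0,1]\to(0,1)$ with $f'\ge1+\eps$ on
$[0,(K+1)/(K+2)]$. Let $t=y_1/S$ and $V=(f(t),1-f(t))/S$. Then
\[
\dv V=\frac{f'(t)-1}{S^2}\ge\frac{\eps-CI(\mathcal B)}{S^2},
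\qquad\text{where }\mathcal B=\{y_1>(K+1)y_2\}.
\]
Fix $\rho$ so that the term $C\rho$ in \eqref{eq:basic} is at most $\eps/2$.
If $\min(\eta_1,\eta_2)\le0$, then $r_1+r_2\ge c$, and it suffices to take
$M$ large.

Suppose instead that $\eta_1,\eta_2>0$. Let $\xi=|Z_1-\eta_1|+|Z_2-\eta_2|$.
We claim that $\E^+\xi^2\le C$. Since $P(Z_i>0)\ge1/2$, it is enough to bound
$\E(Z_i-\eta_i)^2$, and only the Poisson case needs an argument. There
$|Z_i-\log(N_i+1)|\le1$, and $W=(N_i+1)e^{-\eta_i}$ satisfies
$\E(\log W)^2\le\E(W+1/W)\le3$. This proves the claim.

Let $y_i^0=\eta_i+M$ and $S_0=y_1^0+y_2^0$. If $M\ge C_\rho$, then
\eqref{eq:cone} gives $y_1^0\le Ky_2^0$. On $\mathcal B$ we therefore have
$\xi\ge y_2^0/(K+1)\ge S_0/(K+1)^2$. By the inequalities of Chebyshev and
Jensen,
\[
\E^+[S^{-2}I(\mathcal B)]\le\frac{C}{M^2S_0^2},\qquad
\E^+S^{-2}\ge\frac1{(S_0+C)^2}\ge\frac{c}{S_0^2}.
\]
So for large $M$ the expectation in \eqref{eq:basic} is at least
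$(\eps/4)\E^+S^{-2}$. This completes the proof of Theorem~\ref{thm:flat}.
\qed

\end{document}
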